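\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\Mo}{\mathcal M}
\newcommand{\Ac}{\mathcal A}
\newcommand{\nic}{\mathfrak B}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\End}{\operatorname{End}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}

\begin{document}

\title[Module categories via leading terms]{Module categories over
quantum linear spaces via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short leading-term argument classifies the exact indecomposable
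module categories over the representation category of a lifting of a
quantum linear space. The classification stated by Mombelli needs two
corrections. We supply them, and determine exactly when his list is
complete.
\end{abstract}

\maketitle

\section{Introduction}

A tensor category acts on Abelian categories much as a ring acts on
Abelian groups, and one would like to list its \emph{module
categories}. Ostrik did this in the semisimple setting for the
representation categories of finite groups \cite{O}. Without
semisimplicity, Etingof and Ostrik singled out the \emph{exact} module
categories, and classified them for Taft algebras and finite
supergroups \cite{EO}.

\medbreak

For a finite-dimensional Hopf algebra $H$, Andruskiewitsch and
Mombelli reduced the problem over $\Rep(H)$ to one about right
$H$-simple comodule algebras \cite{AM}. When $H$ is pointed, Mombelli
proposed to find the graded comodule algebras first and then to lift
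them \cite{M1}. He applied this method to quantum linear spaces in
\cite{M2}. Versions of it were later used for bimodule categories over
supergroup algebras and Taft algebras \cite{M3}, \cite{FMM}, and for
$u_q(\mathfrak{sl}_2)$ \cite{NSS}.

\medbreak

Our purpose is to give a direct proof of the classification for
quantum linear spaces. Let $V$ be a quantum linear space over a finite
Abelian group $\Gamma$, with datum $(g_i,\chi_i)$ and
$q_i=\chi_i(g_i)$, and let $U=\nic(V)\#\ku\Gamma$. Theorem \ref{main}
says that the exact indecomposable module categories over $\Rep(U)$
are the categories of modules over certain comodule algebras
$\Ac(X,F,\psi,\xi,\alpha)$, where
\begin{itemize}
\item $F$ is a subgroup of $\Gamma$,
\item $\psi\in Z^2(F,\ku^\times)$ is a normalized 2-cocycle,
\item $X$ is a $\Gamma$-graded $\ku_\psi F$-subbimodule of
$V\ot\ku_\psi F$,
\item $\xi=(\xi_i)$ and $\alpha=(\alpha_{ij})$ are compatible scalars.
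\end{itemize}
Theorem \ref{classes} decides which of these are equivalent, and
Corollary \ref{lift} carries both results over to the liftings of $U$.

\medbreak

This differs from the statement in \cite{M2}, which is false in
general, for two reasons.
\begin{enumerate}
\item The list in \cite[Theorem 4.6]{M2} has only the bimodules
$X=W\ot\ku_\psi F$ with $W\subseteq V$. We prove in Corollary
\ref{split} that this theorem holds for $U$, as stated, if and only if
\begin{equation}\label{S}
q_iq_j=1\ \Longrightarrow\ g_i=g_j\qquad\text{for all } i\neq j.
\end{equation}
Condition \eqref{S} holds for Taft algebras and for
$\gr u_q(\mathfrak{sl}_2)$. It fails for the tensor square of
Sweedler's algebra.
\item Contrary to \cite[Theorem 4.9]{M2}, different data can give
equivalent module categories, because one can conjugate by $\Gamma$.
See Example \ref{sign}.
\end{enumerate}
Both phenomena occur in later work. Generators of the missing kind
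appear in \cite{M3}, \cite{FMM} and \cite{SS}, and the role of
conjugation was established in \cite{GM}.

\medbreak

The argument in \cite{M2} decomposes the graded algebra of the Loewy
filtration, proves generation in degree one by an induction with three
cases, lifts the generators, and constructs an auxiliary extension.
Here we work in the comodule algebra $A$ itself and look at the largest
monomial in the coaction of an element. By coassociativity, each
variable in that monomial is the leading variable of an element of
degree one. This gives generators of $A$. It also gives their
relations, since the remaining variables can be set to zero without
losing any leading term. The required isomorphism is then read off
inside $U\ot A$.

Leading terms are a standard tool for coideal subalgebras, see
Kharchenko \cite{K}. The closest earlier result is due to Shimizu and
Sugitani \cite[\S3]{SS}. Using skew derivations, they show that coideal
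subalgebras of liftings of quantum linear spaces are generated in
degree at most one, by elements in reduced echelon form. Lemmas
\ref{lead} and \ref{echelon}, and the generation step of our proof,
are counterparts of this for comodule algebras. What we add is the way
of obtaining the relations and the isomorphism, and with it the
classification for every quantum linear space.

\medbreak

Section \ref{sec-qls} describes $U$ and proves the lemma on leading
terms. Section \ref{sec-mod} recalls the reduction to comodule
algebras. Section \ref{sec-main} contains the classification, and
Section \ref{sec-lift} treats liftings. No result of \cite{M1} or
\cite{M2} is used.

\subsection{Preliminaries and notation}

The field $\ku$ is algebraically closed of characteristic zero.
Modules, comodules and comodule algebras are finite-dimensional.
Coactions are on the left and are denoted by $\lambda$. For a comodule
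$M$ over a Hopf algebra $H$ and a group-like element $h$, put
$$M^h=\{a\in M:\lambda(a)=h\ot a\}.$$
A nonzero comodule algebra $A$ is \emph{right $H$-simple} if $0$ and
$A$ are its only right ideals that are subcomodules. It has
\emph{trivial coinvariants} if $A^1=\ku$.

For a subgroup $F\subseteq\Gamma$ and a normalized cocycle
$\psi\in Z^2(F,\ku^\times)$, the algebra $\ku_\psi F$ has basis
$(e_f)_{f\in F}$, with $e_1=1$ and $e_fe_h=\psi(f,h)e_{fh}$. Thus
$e_fe_he_f^{-1}=\psi_h(f)e_h$, where $\psi_h(f)=\psi(f,h)/\psi(h,f)$.
We put $e_h=0$ for $h\in\Gamma\setminus F$.

\section{Quantum linear spaces}\label{sec-qls}

\subsection{The Hopf algebra $U$}

Fix $g_1,\dots,g_\theta\in\Gamma$ and
$\chi_1,\dots,\chi_\theta\in\widehat\Gamma$ such that the scalars
$q_{ij}=\chi_j(g_i)$ satisfy
$$q_i:=q_{ii}\neq1,\qquad q_{ij}q_{ji}=1\quad(i\neq j).$$
Let $N_i$ be the order of $q_i$. The space $V$ has basis
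$x_1,\dots,x_\theta$, where $x_i$ has degree $g_i$ and
$h\cdot x_i=\chi_i(h)x_i$. The Hopf algebra $U=\nic(V)\#\ku\Gamma$ of
\cite{AS} is generated by the group-like elements $h\in\Gamma$ and the
$x_i$, with
\begin{gather*}
hx_i=\chi_i(h)x_ih,\qquad x_ix_j=q_{ij}x_jx_i\quad(i\neq j),\qquad
x_i^{N_i}=0,\\
\Delta(x_i)=x_i\ot1+g_i\ot x_i.
\end{gather*}
An \emph{exponent} is a tuple $r=(r_1,\dots,r_\theta)$ of integers with
$0\le r_i<N_i$. We write $x^r=x_1^{r_1}\cdots x_\theta^{r_\theta}$,
and likewise for other families. The elements $x^rh$ form a basis of
$U$. The quantum binomial formula gives
\begin{equation}\label{coprod}
\Delta(x^rh)=\sum_{s+t=r}\beta_{s,t}\;x^sg^th\ot x^th,\qquad
\beta_{s,t}\neq0,\quad\beta_{s,0}=1.
\end{equation}
The coefficients are nonzero because $r_i<N_i$.

Let $u_i$ be any elements of an algebra $A$, and put
$y_i=x_i\ot1+g_i\ot u_i$ in $U\ot A$. Since
$(g_i\ot u_i)(x_j\ot1)=q_{ij}(x_j\ot1)(g_i\ot u_i)$ for all $i,j$, we
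have
\begin{equation}\label{yy}
\begin{aligned}
y_iy_j-q_{ij}y_jy_i&=g_ig_j\ot(u_iu_j-q_{ij}u_ju_i)\qquad(i\neq j),\\
y_i^{N_i}&=g_i^{N_i}\ot u_i^{N_i}.
\end{aligned}
\end{equation}

\subsection{Leading terms}

Order $\mathbb Z_{\ge0}^\theta$ by comparing first $|r|=\sum r_i$, then
$r_\theta$, then $r_{\theta-1}$, and so on. This order is compatible
with addition. It begins with $0<\epsilon_1<\dots<\epsilon_\theta$,
where the $\epsilon_i$ are the unit vectors. We compare tensors
$x^rh\ot a$ by their exponents. If elements $y_i\in U\ot A$ have the
form $x_i\ot1+(\text{lower terms})$, then
\begin{equation}\label{mult}
y^r\,(h\ot a)=x^rh\ot a+(\text{lower terms})
\end{equation}
for every exponent $r$, every $h\in\Gamma$ and every $a\in A$.

For an element $a\ne0$ of a $U$-comodule $M$, write
$$\lambda(a)=\sum_{r,h}x^rh\ot a_{r,h},$$
and let $\ell(a)$ be the largest $r$ such that some $a_{r,h}$ is
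nonzero.

\begin{lema}\label{lead}
Let $r=\ell(a)$ and suppose that $a_{r,h}\neq0$.
\begin{enumerate}
\item We have $a_{r,h}\in M^h$. In particular, every nonzero comodule
$M$ has $M^h\neq0$ for some $h$.
\item If $r_i>0$, there is $b\in M$ such that, with
$h_j=g_j^{-1}g_ih$,
$$\lambda(b)=g_ih\ot b+\sum_{j\le i}x_jh_j\ot b_j,\qquad
b_j\in M^{h_j},\quad b_i\neq0.$$
\end{enumerate}
\end{lema}

\begin{proof}
Compare the coefficients of $x^sk$, for $k\in\Gamma$, in
$(\id\ot\lambda)\lambda(a)=(\Delta\ot\id)\lambda(a)$. By
\eqref{coprod},
$$\lambda(a_{s,k})=\sum_{t}\beta_{s,t}\;x^tg^{-t}k\ot a_{s+t,\,g^{-t}k},$$
where $s+t$ runs over exponents with $s+t\le r$. If $|s|=|r|$, only
$t=0$ can contribute, so $a_{s,k}\in M^k$. This proves (1). For (2)
take $s=r-\epsilon_i$ and $b=a_{s,g_ih}$. Only
$t=0,\epsilon_1,\dots,\epsilon_i$ can contribute. The resulting $b_j$
lies in $M^{h_j}$ because $|s+\epsilon_j|=|r|$, and
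$b_i=\beta_{s,\epsilon_i}a_{r,h}\neq0$.
\end{proof}

\section{Module categories over Hopf algebras}\label{sec-mod}

Let $H$ be a finite-dimensional Hopf algebra. A finite module category
over $\Rep(H)$ is \emph{exact} if $P\ot M$ is projective for every
projective $H$-module $P$ and every object $M$. It is
\emph{indecomposable} if it is nonzero and is not a direct sum of two
nonzero module categories. If $A$ is an $H$-comodule algebra, the
coaction makes the category ${}_A\Mo$ of left $A$-modules a module
category over $\Rep(H)$. We start from the same general theorem as
\cite{M2}.

\begin{teo}[{\cite[Propositions 1.18, 1.20, 1.23, 1.24, Theorem 3.3]{AM}}]
\label{AM}
The exact indecomposable module categories over $\Rep(H)$ are, up to
equivalence, the categories ${}_A\Mo$ with $A$ a right $H$-simple
comodule algebra with trivial coinvariants. Two such algebras $A,A'$
give equivalent module categories if and only if there is an invertible
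$(A',A)$-bimodule in the tensor category of $H$-comodules.\qed
\end{teo}

For $H=U$ the last condition is easy to make explicit. The following
criterion is due to Garc\'\i a Iglesias and Mombelli
\cite[Theorem 4.2]{GM}; see \cite{NSS} for a general form. We include
a proof, whose main step is also in \cite[Lemma 4.3]{N}. Write
$\ad_g(u)=gug^{-1}$ for $u\in U$.

\begin{lema}\label{morita}
Let $A,A'$ be right $U$-simple comodule algebras with trivial
coinvariants. Then ${}_A\Mo\simeq{}_{A'}\Mo$ as module categories if
and only if there are $g\in\Gamma$ and an algebra isomorphism
$\varphi:A\to A'$ such that
\begin{equation}\label{conj}
\lambda\varphi=(\ad_g\ot\varphi)\lambda.
\end{equation}
\end{lema}

\begin{proof}
Let $P$ be an invertible bimodule. The functor $-\ot_{A'}P$ is an
equivalence between right $A'$-modules and right $A$-modules in
$U$-comodules. It sends the simple object $A'$ to $P$, so $P$ is
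simple. Choose $0\neq p\in P^g$ by Lemma \ref{lead}. The kernel and
image of the map $A\to P$, $a\mapsto pa$, are subobjects, so this map
is bijective. Since $A'\simeq\End_A(P)$, the rule $\varphi(a)p=pa$
defines an algebra isomorphism $A\to A'$. Applying $\lambda$ to this
rule gives \eqref{conj}.

Conversely, take $P=A$, with $A'$ acting through $\varphi^{-1}$ and
with coaction $a\mapsto(g\ot1)\lambda(a)$.
\end{proof}

\section{Module categories over $\Rep(U)$}\label{sec-main}

\subsection{A family of comodule algebras}

Fix $F$ and $\psi$. Following \cite{M2}, call scalars $\xi=(\xi_i)$ and
$\alpha=(\alpha_{ij})_{i<j}$ \emph{compatible} if
\begin{align*}
\xi_i\neq0\ &\Longrightarrow\ g_i^{N_i}\in F\ \text{ and }\
\chi_i^{N_i}|_F=\psi_{g_i^{N_i}},\\
\alpha_{ij}\neq0\ &\Longrightarrow\ g_ig_j\in F\ \text{ and }\
\chi_i\chi_j|_F=\psi_{g_ig_j}.
\end{align*}
Let $\Ac_V=\Ac(V,F,\psi,\xi,\alpha)$ be the algebra generated by
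$\ku_\psi F$ and $v_1,\dots,v_\theta$, with relations
\begin{equation}\label{rel}
\begin{gathered}
e_fv_i=\chi_i(f)v_ie_f,\qquad v_i^{N_i}=\xi_ie_{g_i^{N_i}},\\
v_iv_j-q_{ij}v_jv_i=\alpha_{ij}e_{g_ig_j}\qquad(i<j).
\end{gathered}
\end{equation}
It is spanned by the monomials $v^re_f$. By \eqref{yy}, it is a
$U$-comodule algebra with
$$\lambda(e_f)=f\ot e_f,\qquad\lambda(v_i)=x_i\ot1+g_i\ot v_i.$$

Denote the standard basis of $V\ot\ku_\psi F$ by $(v_je_f)$. The first
relation in \eqref{rel} makes this space a $\ku_\psi F$-bimodule, which
we grade by $\deg v_je_f=g_jf$. Let $w\mapsto\widetilde w$ be the
injective linear map
$$V\ot\ku_\psi F\to U\ot\ku_\psi F,\qquad v_je_f\mapsto x_jf\ot e_f.$$
It is a bimodule map when $e_f$ acts on the target as multiplication by
$f\ot e_f$. If $w$ has degree $h$, then in $U\ot\Ac_V$ we have
\begin{equation}\label{lw}
\lambda(w)=h\ot w+\widetilde w.
\end{equation}

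\begin{defi}
A \emph{datum} is a tuple $D=(X,F,\psi,\xi,\alpha)$, where
$F,\psi,\xi,\alpha$ are as above and $X$ is a graded subbimodule of
$V\ot\ku_\psi F$. We let $\Ac(D)$ be the subalgebra of $\Ac_V$
generated by $X$ and the $e_f$.
\end{defi}

By \eqref{lw}, $\Ac(D)$ is a subcomodule. If $W\subseteq V$ is a graded
$F$-stable subspace and $X=W\ot\ku_\psi F$, it is the algebra
$\Ac(W,F,\psi,\xi,\alpha)$ of \cite{M2}.

The \emph{index} of a nonzero element of $V\ot\ku_\psi F$ is the
largest $j$ such that $v_j$ occurs in it. Let $I=I(X)$ be the set of
indices of the nonzero elements of $X$. We call $D$ \emph{reduced} if
$\xi_i=0$ unless $i\in I$, and $\alpha_{ij}=0$ unless $i,j\in I$. Put
$f_{ij}=g_j^{-1}g_i$. Since $\chi_i(f_{ij})=q_i/q_{ji}$ and
$\chi_j(f_{ij})=q_{ij}/q_j$, for $i\neq j$ we have
\begin{equation}\label{qq}
\chi_i(f_{ij})=\chi_j(f_{ij})\iff q_iq_j=1.
\end{equation}

\begin{lema}\label{echelon}
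For each $i\in I$ there is a unique element of $X$ of the form
$$w_i=v_i+\sum_{j<i,\ j\notin I,\ f_{ij}\in F}c_{ij}\,v_je_{f_{ij}},
\qquad c_{ij}\in\ku.$$
The $w_i$ form a basis of $X$ as a right $\ku_\psi F$-module, and
$e_fw_i=\chi_i(f)w_ie_f$. If $c_{ij}\ne0$, then $q_iq_j=1$.
\end{lema}

\begin{proof}
The projection $X\to\bigoplus_{i\in I}v_i\,\ku_\psi F$ is a map of
graded bimodules, and it is injective by the definition of $I$. Each
$i\in I$ is the index of a homogeneous element of $X$, in which the
coefficient of $v_i$ is invertible. Induction on $i$ then shows that
the projection is onto. Let $w_i$ be the preimage of $v_i$. It has
degree $g_i$ and satisfies $e_fw_i=\chi_i(f)w_ie_f$. Its index lies in
$I$, so it equals $i$. If $c_{ij}\neq0$, taking $f=f_{ij}$ gives
$\chi_j(f)=\chi_i(f)$, and \eqref{qq} applies.
\end{proof}

The next proposition checks that the algebras just defined do not
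collapse. It is not needed to show that they exhaust all module
categories.

\begin{prop}\label{basis}
The monomials $v^re_f$ form a basis of $\Ac_V$. For every datum $D$ we
have $\Ac(D)^h=\ku e_h$, and $\Ac(D)$ is right $U$-simple with trivial
coinvariants.
\end{prop}

\begin{proof}
We use the diamond lemma \cite{B}, ordering words by length and then
lexicographically, with $v_1<\dots<v_\theta<e_f$ for $f\ne1$. For
$j>i$ write the last relation as $v_jv_i=q_{ji}v_iv_j+d_{ji}$. Then
$d_{ji}\in\ku e_{g_ig_j}$, so $d_{ji}v_k=q_{ik}q_{jk}v_kd_{ji}$ for all
$k$.

The overlaps $e_fe_he_{h'}$ and $e_fe_hv_i$ resolve because $\psi$ is a
cocycle and $\chi_i$ is a character. The overlaps $e_fv_jv_i$ and
$e_fv_i^{N_i}$ resolve by compatibility. For $k>j>i$, both reductions
of $v_kv_jv_i$ lead to
$$q_{kj}q_{ki}q_{ji}\,v_iv_jv_k+q_{ki}q_{ji}\,v_id_{kj}
+q_{kj}\,v_jd_{ki}+v_kd_{ji}.$$
In $v_jv_i^{N_i}$ and $v_j^{N_j}v_i$, move the single letter past the
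power. The terms containing $d_{ji}$ cancel, since
$\sum_{m<N_i}q_i^m=\sum_{m<N_j}q_j^m=0$. This leaves
$q_{ji}^{N_i}v_i^{N_i}v_j$ and $q_{ji}^{N_j}v_iv_j^{N_j}$, which agree
with $\xi_iv_je_{g_i^{N_i}}$ and $\xi_je_{g_j^{N_j}}v_i$ by the first
two relations. Finally, the overlaps of $v_i^{N_i}$ with itself resolve
because $e_{g_i^{N_i}}$ commutes with $v_i$. This gives the basis.

By \eqref{mult}, $\lambda(v^re_f)=x^rf\ot e_f+(\text{lower terms})$.
Hence $\Ac(D)^h=\ku e_h$. By Lemma \ref{lead}(1), every nonzero
subcomodule of $\Ac(D)$ contains one of the units $e_f$.
\end{proof}

\subsection{The classification}

\begin{teo}\label{main}
For every datum $D$, the module category ${}_{\Ac(D)}\Mo$ is exact and
indecomposable. Every exact indecomposable module category over
$\Rep(U)$ is equivalent to ${}_{\Ac(D)}\Mo$ for some reduced datum $D$.
\end{teo}

\begin{proof}
The first assertion follows from Proposition \ref{basis} and Theorem
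\ref{AM}. For the second, let $A$ be a right $U$-simple comodule
algebra with trivial coinvariants. By Theorem \ref{AM}, it suffices to
show that $A\simeq\Ac(D)$ with $D$ reduced.

\smallbreak
\emph{Step 1: $F$, $\psi$ and $X$.} If $0\neq a\in A^h$, the right
ideal $aA$ is a subcomodule. So $a$ is invertible, and
$A^ha^{-1}\subseteq A^1=\ku$. Thus $F=\{h:A^h\neq0\}$ is a subgroup,
and $\bigoplus_hA^h=\ku_\psi F$ for some $\psi$, with $A^h=\ku e_h$.

Say that $w\in V\ot\ku_\psi F$, homogeneous of degree $h$, is the
\emph{symbol} of $u\in A$ if
$$\lambda(u)=h\ot u+\widetilde w.$$
The symbols of degree $h$ form a subspace, and $e_fue_{f'}$ has symbol
$e_fwe_{f'}$. So the symbols are the homogeneous elements of a graded
subbimodule $X$. Let $I$ and $w_i$ be as in Lemma \ref{echelon}. For
$i\in I$ choose $u_i\in A$ with symbol $w_i$. Replacing $u_i$ by
$|F|^{-1}\sum_f\chi_i(f)^{-1}e_fu_ie_f^{-1}$ does not change the
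symbol, so we may assume that
\begin{equation}\label{ui}
\lambda(u_i)=g_i\ot u_i+\widetilde w_i,\qquad e_fu_i=\chi_i(f)u_ie_f.
\end{equation}

\smallbreak
\emph{Step 2: generators.} The element $b$ of Lemma \ref{lead}(2) has
a symbol of index $i$. Therefore
\begin{equation}\label{key}
\ell(a)\ \text{ is supported on $I$, for every nonzero } a\in A.
\end{equation}
Let $r=\ell(a)$. By \eqref{key} the product $u^r$ is defined, and by
Lemma \ref{lead}(1) we have $a_{r,h}=\kappa_he_h$ for some scalars
$\kappa_h$. Since $\lambda(u_i)=x_i\ot1+(\text{lower terms})$, formula
\eqref{mult} shows that $a-\sum_h\kappa_hu^re_h$ is zero or has smaller
$\ell$. By induction, the $u_i$ and the $e_f$ generate $A$.

\smallbreak
\emph{Step 3: relations.} Let $p$ be the algebra endomorphism of $U$
that kills $x_j$ for $j\notin I$ and fixes the other generators. The
algebra map $\lambda_I=(p\ot\id)\lambda$ satisfies
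$$\lambda_I(u_i)=x_i\ot1+g_i\ot u_i.$$
By \eqref{key}, the terms of $\lambda(a)$ with exponent $\ell(a)$
survive in $\lambda_I(a)$. So if $a\neq0$ and $\lambda_I(a)=h\ot a$,
then $\ell(a)=0$, whence $\lambda(a)=\lambda_I(a)$ and $a\in\ku e_h$.
Together with \eqref{yy} this gives
$$u_i^{N_i}=\xi_ie_{g_i^{N_i}},\qquad
u_iu_j-q_{ij}u_ju_i=\alpha_{ij}e_{g_ig_j}\qquad(i,j\in I,\ i<j)$$
for some scalars, taken to be zero when the group element is not in
$F$. Conjugating by $e_f$ shows that these scalars are compatible. Set
all other $\xi_i$ and $\alpha_{ij}$ equal to zero. Then
$D=(X,F,\psi,\xi,\alpha)$ is a reduced datum.

\smallbreak
\emph{Step 4: the isomorphism.} By \eqref{ui} and Step 3, there is an
algebra map $\pi:\Ac_V\to A$ that fixes each $e_f$, sends $v_i$ to
$u_i$ for $i\in I$, and kills the other $v_j$. Give $U\ot A$ the
coaction $\Delta\ot\id$. Then
$$\Phi=(\id\ot\pi)\lambda:\Ac_V\to U\ot A
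\qquad\text{and}\qquad\lambda:A\to U\ot A$$
are maps of comodule algebras. The second is injective. So is the
first, because \eqref{mult} shows that it sends the spanning monomials
$v^re_f$ to the linearly independent elements
$x^rf\ot e_f+(\text{lower terms})$. We have $\Phi(e_f)=\lambda(e_f)$.
Since $\pi(w_i)=u_i$, formulas \eqref{lw} and \eqref{ui} give
$\Phi(w_i)=\lambda(u_i)$. By Step 2, $\Phi(\Ac(D))=\lambda(A)$, and so
$\Ac(D)\simeq A$.
\end{proof}

We now recover \cite[Theorem 4.6]{M2} in all the cases in which it is
true.

\begin{cor}\label{split}
The following are equivalent.
\begin{enumerate}
\item Every exact indecomposable module category over $\Rep(U)$ is
equivalent to some ${}_{\Ac(W,F,\psi,\xi,\alpha)}\Mo$, with
$W\subseteq V$ a graded $F$-stable subspace.
\item Condition \eqref{S} holds.
\end{enumerate}
\end{cor}

\begin{proof}
Assume \eqref{S}. In Lemma \ref{echelon}, $c_{ij}\neq0$ then forces
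$f_{ij}=1$. So the $w_i$ span a graded $F$-stable subspace $W$ of $V$,
and $X=W\ot\ku_\psi F$. Now (1) follows from Theorem \ref{main}.

Assume instead that $q_iq_j=1$ and $f=f_{ij}\neq1$. Put
$F=\langle f\rangle$ and $y=x_i+x_jf$, and let $K\subseteq U$ be the
subalgebra generated by $f$ and $y$. By \eqref{qq}, $fy=\chi_i(f)yf$.
Identifying $\Ac(V,F,1,0,0)$ with a subalgebra of $U$, we see that
$K=\Ac(X,F,1,0,0)$ for $X=(v_i+v_je_f)\ku F$. Hence ${}_K\Mo$ is exact
and indecomposable. Moreover, $K$ is graded by the degree in
$x_1,\dots,x_\theta$, and its part of degree one is $y\,\ku F$. This
part meets $V$ trivially, as $f\ne1$.

If (1) held, Lemma \ref{morita} would give an isomorphism
$\varphi:\Ac(W,F',\psi,\xi,\alpha)\to K$ satisfying \eqref{conj}. Here
$W\neq0$, since $\Delta(y)\notin\ku\Gamma\ot K$. Take $0\neq w\in W$ of
degree $h$, and put $z=\varphi(w)$. Then
$\Delta(z)=(g\cdot w)\ot1+h\ot z$, and applying $\id\ot\varepsilon$
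gives $z=g\cdot w+\varepsilon(z)h$. Thus
$0\neq g\cdot w\in y\,\ku F\cap V$, a contradiction.
\end{proof}

\begin{exa}
Let $U$ be the tensor square of Sweedler's algebra. Here
$\Gamma=\langle g_1\rangle\times\langle g_2\rangle$ has order four,
$q_1=q_2=-1$ and $q_{12}=1$. With $f=g_1g_2$ and $y=x_1+x_2f$ we have
$$y^2=0,\qquad fy=-yf,\qquad\Delta(y)=g_1\ot y+x_1\ot1+x_2f\ot f.$$
The coideal subalgebra $K$ with basis $1,f,y,yf$ is among those
considered in \cite{M3}. By the proof above, ${}_K\Mo$ is missing from
the list in \cite{M2}. The step of \cite{M2} that fails for $K$ is
Theorem 3.3(4), which presents $\gr A$ as the smash product of a
subalgebra of $\nic(V)$ with $\ku_\psi F$.
\end{exa}

\subsection{Equivalences between the module categories}

We first show that a reduced datum can be read off from its algebra.

\begin{lema}\label{wrel}
If $D$ is reduced, the elements $w_i$, $i\in I$, satisfy the relations
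\eqref{rel} in place of the $v_i$. Every symbol of an element of
$\Ac(D)$ lies in $X$.
\end{lema}

\begin{proof}
Denote the nonzero summands of $w_i$ by $z_{ij}=c_{ij}v_je_{f_{ij}}$,
with $z_{ii}=v_i$. Each satisfies $e_fz_{ij}=\chi_i(f)z_{ij}e_f$. If
$j\neq l$ are not both in $I$, then $v_jv_l=q_{jl}v_lv_j$, so
$z_{ij}v_l=q_{il}v_lz_{ij}$. If moreover $l\neq i$, it follows that
\begin{equation}\label{zz}
z_{ij}z_{kl}=q_{il}\,\chi_i(f_{kl})^{-1}z_{kl}z_{ij}
=q_{ki}^{-1}z_{kl}z_{ij}.
\end{equation}

Take $k=i$ and list the summands of $w_i$ with $v_i$ first. By
\eqref{zz}, each one $q_i^{-1}$-commutes with all later ones, so
$w_i^{N_i}=\sum_jz_{ij}^{N_i}$. For $j\neq i$ we have $N_j=N_i$ by
Lemma \ref{echelon}, and $v_j^{N_j}=0$. Hence $w_i^{N_i}=v_i^{N_i}$.

Now take $k\neq i$. By \eqref{zz}, $z_{ij}z_{kl}=q_{ik}z_{kl}z_{ij}$
unless $(j,l)=(i,k)$ or $j=l$. If $j=l$, then $j\notin I$, and the same
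computation gives $z_{ij}z_{kj}=q_j^{-1}q_{ik}z_{kj}z_{ij}$. Exchanging
$i$ and $k$, we find that both products vanish unless $q_j^2=1$. In
that case they vanish because $v_j^2=0$. Therefore
$w_iw_k-q_{ik}w_kw_i=v_iv_k-q_{ik}v_kv_i$.

It follows that $\Ac(D)$ is spanned by the $w^re_f$ with $r$ supported
on $I$. By \eqref{mult}, an element $u$ with $|\ell(u)|\le1$ lies in
$\ku_\psi F+X$. The last assertion now follows from \eqref{lw}.
\end{proof}

\begin{teo}\label{classes}
Let $D=(X,F,\psi,\xi,\alpha)$ and $D'=(X',F',\psi',\xi',\alpha')$ be
reduced data. The module categories ${}_{\Ac(D)}\Mo$ and
${}_{\Ac(D')}\Mo$ are equivalent if and only if $F=F'$ and there are
$g\in\Gamma$ and a function $\gamma:F\to\ku^\times$ such that
\begin{enumerate}
\item $\psi(f,h)\gamma(fh)=\gamma(f)\gamma(h)\psi'(f,h)$ for all
$f,h\in F$;
\item the linear map $T:v_je_f\mapsto\chi_j(g)\gamma(f)\,v'_je'_f$
sends $X$ onto $X'$;
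\item $\gamma(g_i^{N_i})\,\xi_i=\chi_i(g)^{N_i}\xi'_i$ if
$g_i^{N_i}\in F$, and
$\gamma(g_ig_j)\,\alpha_{ij}=\chi_i(g)\chi_j(g)\,\alpha'_{ij}$ if
$i<j$ and $g_ig_j\in F$.
\end{enumerate}
\end{teo}

For $X=W\ot\ku_\psi F$ and $X'=W'\ot\ku_{\psi'}F$, condition (2) reads
$W'=g\cdot W$.

\begin{proof}
Given (1) and (3), the assignments $e_f\mapsto\gamma(f)e'_f$ and
$v_j\mapsto\chi_j(g)v'_j$ define an algebra isomorphism
$\Ac_V\to\Ac'_V$ satisfying \eqref{conj}. By (2) it maps $\Ac(D)$ onto
$\Ac(D')$, and Lemma \ref{morita} applies.

Conversely, let $g$ and $\varphi:\Ac(D)\to\Ac(D')$ be as in Lemma
\ref{morita}. By Proposition \ref{basis},
$\varphi(\ku e_h)=\ku e'_h$ for all $h\in\Gamma$. So $F=F'$ and
$\varphi(e_f)=\gamma(f)e'_f$, where $\gamma$ satisfies (1). If $w\in X$
is homogeneous, then $\varphi(w)$ has symbol $T(w)$, by \eqref{conj}
and \eqref{lw}. Lemma \ref{wrel} gives $T(X)\subseteq X'$, and (2)
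follows by symmetry.

As $T$ is diagonal, $I(X)=I(X')$ and $T(w_i)=\chi_i(g)w'_i$. Thus
$\varphi(w_i)$ and $\chi_i(g)w'_i$ have the same symbol, and their
difference lies in $\ku e'_{g_i}$. If $g_i\notin F$, it is zero. If
$g_i\in F$, conjugation by $e'_{g_i}$ both fixes it and multiplies it
by $q_i\neq1$, so again it is zero. Applying $\varphi$ to the relations
of Lemma \ref{wrel} now gives (3) for indices in $I$. For other indices
both sides of (3) vanish.
\end{proof}

\begin{exa}\label{sign}
Let $\Gamma=\langle t\rangle$ have order four, and take $\theta=1$,
$g_1=t^2$ and $\chi_1(t)=\sqrt{-1}$. For $F=1$ and $X=V$ we get the
algebras $\ku[v]/(v^2-\xi)$ with $\xi\in\ku$. Taking $g=t$ shows that
$\xi$ and $-\xi$ give equivalent module categories. This contradicts
\cite[Theorem 4.9]{M2}.
\end{exa}

\section{Module categories over liftings}\label{sec-lift}

Let $H$ be a lifting of $U$, that is, a pointed Hopf algebra with
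$\gr H\simeq U$ for the coradical filtration. These are described in
\cite[Theorem 5.5]{AS}. Each is isomorphic to the deformation
$U^\sigma$ of $U$ by a Hopf 2-cocycle $\sigma$; see \cite{Ma}, and
\cite[\S3]{ABM} for an explicit $\sigma$. For a $U$-comodule algebra
$A$, let $A_\sigma$ be the same comodule with the product
$$a\cdot_\sigma b=\sigma(a_{(-1)},b_{(-1)})\,a_{(0)}b_{(0)}.$$
This is an $H$-comodule algebra. As in \cite[\S5]{M2}, the
classification passes from $U$ to $H$.

\begin{cor}\label{lift}
The exact indecomposable module categories over $\Rep(H)$ are, up to
equivalence, the categories ${}_{\Ac(D)_\sigma}\Mo$ with $D$ a reduced
datum. Two reduced data give equivalent module categories exactly
under the conditions of Theorem \ref{classes}.
\end{cor}

\begin{proof}
The identity functor, with the tensor structure given by $\sigma$, is a
tensor equivalence from $U$-comodules to $H$-comodules \cite{S}. It
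sends the algebra $A$ to $A_\sigma$. A tensor equivalence preserves
right ideals, morphisms from the unit object, and invertible bimodules.
So it preserves all the conditions in Theorem \ref{AM}, and the result
follows from Theorems \ref{main} and \ref{classes}.
\end{proof}

\begin{thebibliography}{ABM}

\bibitem[AM]{AM} N. Andruskiewitsch and J. M. Mombelli, \emph{On module
categories over finite-dimensional Hopf algebras}, J. Algebra
\textbf{314} (2007), 383--418.

\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Lifting
of quantum linear spaces and pointed Hopf algebras of order $p^3$},
J. Algebra \textbf{209} (1998), 658--691.

\bibitem[ABM]{ABM} A. Ardizzoni, M. Beattie and C. Menini,
\emph{Cocycle deformations for liftings of quantum linear spaces},
arXiv:1011.0648.

\bibitem[B]{B} G. M. Bergman, \emph{The diamond lemma for ring theory},
Adv. Math. \textbf{29} (1978), 178--218.

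\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{Finite tensor
categories}, Mosc. Math. J. \textbf{4} (2004), 627--654.

\bibitem[FMM]{FMM} B. Femi\'c, A. Mej\'\i a Casta\~no and M. Mombelli,
\emph{Invertible bimodule categories over the representation category
of a Hopf algebra}, arXiv:1402.2955.

\bibitem[GM]{GM} A. Garc\'\i a Iglesias and M. Mombelli,
\emph{Representations of the category of modules over pointed Hopf
algebras over $\mathbb S_3$ and $\mathbb S_4$}, Pacific J. Math.
\textbf{252} (2011), 343--378.

\bibitem[K]{K} V. K. Kharchenko, \emph{On right coideal subalgebras},
arXiv:math/0702504.

\bibitem[Ma]{Ma} A. Masuoka, \emph{Defending the negated Kaplansky
conjecture}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3185--3192.

\bibitem[M1]{M1} M. Mombelli, \emph{Module categories over pointed Hopf
algebras}, arXiv:0811.4090.

\bibitem[M2]{M2} M. Mombelli, \emph{Representations of tensor
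categories coming from quantum linear spaces}, arXiv:0907.4517.
Statements and numbering are quoted from the arXiv text.

\bibitem[M3]{M3} M. Mombelli, \emph{The Brauer-Picard group of the
representation category of finite supergroup algebras},
arXiv:1202.6238.

\bibitem[N]{N} D. Nakamura, \emph{Freeness and divisibility for right
$H$-simple left $H$-comodule algebras over a pointed Hopf algebra $H$},
arXiv:2607.24039.

\bibitem[NSS]{NSS} D. Nakamura, T. Shibata and K. Shimizu, \emph{Exact
module categories over $\mathrm{Rep}(u_q(\mathfrak{sl}_2))$},
arXiv:2503.21265.

\bibitem[O]{O} V. Ostrik, \emph{Module categories, weak Hopf algebras
and modular invariants}, Transform. Groups \textbf{8} (2003), 177--206.

\bibitem[S]{S} P. Schauenburg, \emph{Hopf bigalois extensions}, Comm.
Algebra \textbf{24} (1996), 3797--3825.

\bibitem[SS]{SS} K. Shimizu and R. Sugitani, \emph{Coideal subalgebras
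of quantum $SL_2$ at roots of unity}, arXiv:2410.10064.

\end{thebibliography}

\end{document}
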